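\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vfi}{\varphi}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{pheo}{Theorem}
\renewcommand{\thepheo}{\Alph{pheo}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\begin{document}

\begin{center}\large\bf APPROXIMATION OF PLURISUBHARMONIC FUNCTIONS\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Every plurisubharmonic function of finite order in $\C^n$ equals $\log|f|+O(\log|z|)$ outside a very small set, for some entire function $f$. This extends Yulmukhametov's theorem to all dimensions. For functions of order zero, the mean error satisfies the Lyubarskii--Malinnikova estimate with the same sharp constant $1/2$. In contrast with the plane, for $n\ge2$ no bound independent of the growth exists: the mean error can increase arbitrarily fast. The same construction shows that on a projective manifold of dimension at least two, a generic continuous semipositive metric cannot be approximated by sections of degree $k$ at the rate $1/k$.
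\end{abstract}

\section{Introduction}

For the basic facts on plurisubharmonic (psh) functions we refer to \cite{Ho,LG}. The function $u\equiv-\infty$ is always excluded. Let $D_z(t)$ be the open ball in $\C^n$ with center $z$ and radius $t$, and let $m$ be Lebesgue measure. The means of $u$ over $D_z(t)$ and over its boundary are denoted by $A(z,t,u)$ and $S(z,t,u)$. We put $B(r,u)=\max_{|z|=r}u(z)$, and call $\rho[u]=\limsup_{r\to\infty}\log^+B(r,u)/\log r$ the order of $u$. The Riesz measure $\mu_u$ is normalized so that Jensen's formula reads
\begin{equation}\label{jensen}
S(z,t,u)-u(z)=\int_0^t\frac{\mu_u(\overline{D_z(s)})}{s^{2n-1}}\,ds .
\end{equation}
The counting function $\nu(r,u)=r^{2-2n}\mu_u(\overline{D_0(r)})$ is nondecreasing. For an entire function $f$, the mean error of approximation is
$$
I(R,u,f)=\frac1{m(D_0(R))}\int_{|z|<R}\bigl|u-\log|f|\bigr|\,dm .
$$
The letters $C$ and $c$ denote positive constants, which may change from line to line.

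Psh functions can be glued, averaged and multiplied by positive numbers, while entire functions are rigid. One therefore wants to know how much is lost when $u$ is replaced by a function of the form $\log|f|$. In the plane the study of this problem goes back to V.~S.~Azarin \cite{Az}, and the central result is due to R.~S.~Yulmukhametov.

\begin{pheo}[\cite{Yu85}]\label{tA}
Let $u$ be subharmonic in $\C$ and of finite order, and let $\alpha>0$. There is an entire function $f$ such that $u(z)-\log|f(z)|=O(\log|z|)$ as $z\to\infty$ outside a union of disks $D_{z_j}(t_j)$ with $\sum_{|z_j|>R}t_j=O(R^{-\alpha})$.
\end{pheo}

Yu.~Lyubarskii and Eu.~Malinnikova discovered that for the mean error the growth of $u$ is irrelevant.

\begin{pheo}[\cite{LM}]\label{tB}
For every subharmonic function $u$ in $\C$ and every $q>1/2$ there is an entire function $f$ with $I(R,u,f)<q\log R$ for all large $R$.
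\end{pheo}

A lower bound for the Riesz measure makes the error smaller. The next statement was proved in \cite{LM} for constant $\psi$, and by I.~Chyzhykov in general.

\begin{pheo}[\cite{LM,Ch}]\label{tC}
Let $u$ be subharmonic in $\C$, let $\psi>1$ be slowly varying, and suppose that
\begin{equation}\label{mass}
\mu_u(\{R<|z|\le R\psi(R)\})>1,\qquad R>R_0 .
\end{equation}
Then $I(R,u,f)=O(\log\psi(R))$ for some entire function $f$.
\end{pheo}

These theorems are proved by cutting $\mu_u$ into pieces of integer mass and replacing each piece by a few points. For $n\ge2$ the zeros of $f$ form a hypersurface and cannot be placed piece by piece. Asymptotic approximation theorems in $\C^n$ were obtained by R.~Sigurdsson \cite{Si} and by Yulmukhametov \cite{Yu96}: if $B(r,u)=O(r^\rho)$, one can achieve $I(R,u,f)=o(R^\rho)$. We know of no general two-sided estimate of logarithmic accuracy for $n\ge 2$.

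\medskip\noindent{\bf Question.} {\it Which of Theorems \ref{tA}, \ref{tB}, \ref{tC} remain true in $\C^n$?}
\medskip

We show that Theorem \ref{tA} does, and that Theorems \ref{tB} and \ref{tC} do not. We begin with the positive results.

\begin{theorem}\label{t1}
For every psh function $u$ in $\C^n$ there is an entire function $f$ such that
\begin{equation}\label{e1}
I(R,u,f)\le\frac12\log R+\frac n2\log^+\nu(2R,u)+O(\log\log R),\qquad R\to\infty .
\end{equation}
\end{theorem}

\begin{theorem}\label{t2}
The function $f$ in Theorem \ref{t1} can be chosen to have also the following property. For all $\alpha>0$ and $\beta>2n-2$ there are a constant $C$ and balls $D_{z_j}(t_j)$ such that
\begin{equation}\label{exc}
\sum_{|z_j|>R}t_j^{\beta}=O(R^{-\alpha}),\qquad R\to\infty,
\end{equation}
and, for all sufficiently large $z$ outside these balls,
\begin{equation}\label{e2}
\bigl|u(z)-\log|f(z)|\bigr|\le C\bigl(\log|z|+\log^+B(2|z|,u)\bigr).
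\end{equation}
\end{theorem}

Since $\nu(2R,u)\log2\le B(4R,u)+O(1)$, we obtain the following.

\begin{corollary}\label{c1}
If $u$ has finite order $\rho$, then $u-\log|f|=O(\log|z|)$ outside balls satisfying \eqref{exc}, and
$$
\limsup_{R\to\infty}\frac{I(R,u,f)}{\log R}\le\frac{1+n\rho}2 .
$$
\end{corollary}

\begin{remark}
The logarithmic order of the error in Corollary \ref{c1} is sharp, and so is the constant $1/2$ for $\rho=0$. Indeed, let $u=\frac12\log|z|$. If $I(R,u,f)=O(\log R)$ along a sequence $R\to\infty$, then $f$ is a polynomial, of degree $d$ say, and $I(R,u,f)\ge|d-\frac12|\log R-O(1)$. The bound $2n-2$ for $\beta$ is the dimension of the zero set of $f$.
\end{remark}

In view of Theorem \ref{tB}, one might expect the second term in \eqref{e1} to be superfluous. The next theorem shows that some term depending on the growth of $u$ must be present.

\begin{theorem}\label{t3}
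Let $n\ge2$, and let $\gamma$ be a positive nondecreasing unbounded function on $[1,\infty)$. There is a continuous psh function $u$ in $\C^n$ with the following properties:
\begin{itemize}
\item[1)] $B(r,u)=O(\gamma(r)\log^2r)$;
\item[2)] the restriction of $u$ to each complex line through the origin satisfies \eqref{mass} with $\psi\equiv8$ and with $R_0$ independent of the line;
\item[3)] there are $c=c(n)>0$ and $R_1$ such that for every entire function $f$
$$
I(R,u,f)\ge c\log\log\gamma(R/8),\qquad R>R_1 .
$$
\end{itemize}
\end{theorem}

By Theorem \ref{tC}, this function is approximated with bounded mean error on each line through the origin. Taking $\gamma$ rapidly increasing, or $\gamma(r)=r^\rho$, we get the following.

\begin{corollary}\label{c2}
Let $n\ge2$.
\begin{itemize}
\item[a)] For every nondecreasing function $\omega$ there is a psh function $u$ in $\C^n$ such that $I(R,u,f)\ge\omega(R)$ for all entire $f$ and all large $R$.
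\item[b)] For every $\rho>0$ there is a psh function $u$ of order at most $\rho$ such that $I(R,u,f)\ge c\log\log R$ for all entire $f$ and all large $R$.
\end{itemize}
In both cases $u$ has property 2) of Theorem \ref{t3}.
\end{corollary}

The obstruction is local (Lemma \ref{l4}), so it is also present on compact manifolds. Let $X$ be a projective manifold of dimension $n$ with a smooth positive volume form $dV$ of mass one. Let $\mathcal L$ be a holomorphic line bundle with a smooth metric of positive curvature. Thus a local holomorphic frame has length $e^{-\phi}$ with $\phi$ strictly psh. Denote by $\mathcal P$ the set of continuous functions $\vfi$ on $X$ for which all the functions $\phi+\vfi$ are psh. It is complete in the uniform metric. Put
$$
d_k(\vfi)=\inf_{s\in H^0(X,\mathcal L^k)}\int_X\Bigl|\vfi-\frac1k\log|s|\Bigr|\,dV .
$$
If $\phi+\vfi$ is smooth and strictly psh, the random sections of \cite{SZ} give $d_k(\vfi)=O(1/k)$. For a class of H\"older metrics, zeros of random sections converge at the rate $O(\log k/k)$, see \cite{DMM}.

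\begin{theorem}\label{t4}
Let $n\ge2$. For all $\vfi$ in a dense $G_\delta$ subset of $\mathcal P$,
$$
\limsup_{k\to\infty}\frac{k\,d_k(\vfi)}{\log\log k}\ge c(n)>0 .
$$
\end{theorem}

\begin{remark}
The growth of $u$ enters our upper bound for the mean error through a logarithm, and our lower bound through an iterated logarithm. We do not determine the exact dependence.
\end{remark}

The proofs of Theorems \ref{t1} and \ref{t2} combine two known tools: Demailly's approximation by Bergman kernels \cite{De}, and the comparison of a Gaussian holomorphic function with its variance, as in \cite{SZ}. K.~Eum \cite{Eu} used this combination to obtain $k^{-1}\log|f_k|\to u$ on bounded domains. Spaces like our $H$ appear in \cite{BR} for functions of logarithmic growth, and the upper estimate in Lemma \ref{l1} is essentially that of Baiguskarov and Khabibullin \cite{BK}.

The proof of Theorem \ref{t3} starts from the mechanism of the examples in \cite{LM,Ch}: a non-integer mass inside a long annulus cannot be imitated by zeros. In the plane, almost all the area of a long annulus lies near its outer boundary. In $\C^2$ the hyperbolas $z_1z_2=w$ contain long annuli along which volume is distributed uniformly on the logarithmic scale. We fill a fixed fraction of a cube with families of such annuli, of many different sizes.

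\section{Proof of Theorems \ref{t1} and \ref{t2}}

\subsection*{2.1. Approximation by a Bergman kernel}

In this subsection the constants depend only on $n$. We use two standard results, in which $\Omega\subset\C^n$ is a pseudoconvex domain and $\vfi$ is psh in $\Omega$.

\begin{pheo}[Ohsawa--Takegoshi \cite{OT}]\label{tD}
If $0\in\Omega\subset D_0(1)$ and $\vfi(0)>-\infty$, there is a holomorphic function $g$ in $\Omega$ with $g(0)=1$ and $\int_\Omega|g|^2e^{-\vfi}dm\le Ce^{-\vfi(0)}$.
\end{pheo}

\begin{pheo}[{H\"ormander \cite[Theorem 4.2.6]{Ho}}]\label{tE}
Let $b>0$ and let $\eta$ be a $\bar\partial$-closed $(0,1)$-form in $\Omega$. The equation $\bar\partial w=\eta$ has a solution with
$$
b\int_\Omega|w|^2e^{-\vfi}(1+|\zeta|^2)^{-b}\,dm\le\int_\Omega|\eta|^2e^{-\vfi}(1+|\zeta|^2)^{2-b}\,dm,
$$
provided that the right-hand side is finite.
\end{pheo}

Let $H$ be the Hilbert space of entire functions $g$ with
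$$
\|g\|^2=\int_{\C^n}|g|^2e^{-2u}(1+|z|^2)^{-n-1/2}\,dm<\infty,
$$
and put $v(z)=\sup\{\log|g(z)|:\|g\|\le1\}$.

\begin{lemma}\label{l1}
For all $z\in\C^n$ and $t>0$,
\begin{align}
v(z)&\le A(z,t,u)-n\log t+(n+\tfrac12)\log(1+|z|+t)+C,\label{up}\\
v(z)&\ge u(z)-\tfrac12\log(1+|z|)-C.\label{low}
\end{align}
\end{lemma}

\begin{proof}
Let $0<\|g\|\le1$. By subharmonicity and the concavity of the logarithm,
$$
\log|g(z)|\le A(z,t,\log|g|)\le A(z,t,u)+\tfrac12\log A(z,t,|g|^2e^{-2u}).
$$
The last mean is at most $Ct^{-2n}(1+|z|+t)^{2n+1}$. This gives \eqref{up}.

To prove \eqref{low}, fix $a$ with $u(a)>-\infty$. We move $a$ to the origin by a projective map. Take a unitary map of $\C^{n+1}$ that sends $(1,0)$ to $(1,a)/\sqrt{1+|a|^2}$, and write the image of $(1,\zeta)$ as $\ell(\zeta)\,(1,\Phi(\zeta))$. Here $\ell$ is affine and $\ell(0)=(1+|a|^2)^{-1/2}$. The map $\Phi$ is a biholomorphism of the pseudoconvex domain $\Omega=\{\ell\ne0\}$ onto $\C^n$ with at most one hyperplane removed, and $\Phi(0)=a$. It preserves the Fubini--Study volume $(1+|z|^2)^{-n-1}dm$, and $1+|\Phi(\zeta)|^2=(1+|\zeta|^2)/|\ell(\zeta)|^2$. Hence
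\begin{equation}\label{change}
\|g\|^2=\int_\Omega|g\circ\Phi|^2e^{-\vfi}(1+|\zeta|^2)^{-n-1/2}\,dm,\qquad \vfi=2u\circ\Phi+\log|\ell| .
\end{equation}

Let $g_0$ be given by Theorem \ref{tD} for this $\vfi$ in $\Omega\cap D_0(1)$. Fix a smooth function $\chi$ with compact support in $D_0(1)$ that equals $1$ in $D_0(1/2)$. Apply Theorem \ref{tE} in $\Omega$ with $b=1/2$, the form $\eta=g_0\bar\partial\chi$ and the weight $\vfi+2n\log|\zeta|$. We get $w$ with $\bar\partial w=\eta$ and
$$
\int_\Omega|w|^2e^{-\vfi}|\zeta|^{-2n}(1+|\zeta|^2)^{-1/2}\,dm\le Ce^{-\vfi(0)} .
$$
Near the origin $w$ is holomorphic and $|\zeta|^{-2n}$ is not integrable, so $w(0)=0$. The holomorphic function $g=(\chi g_0-w)\circ\Phi^{-1}$ satisfies $g(a)=1$ and, by \eqref{change},
$$
\|g\|^2\le Ce^{-\vfi(0)}=Ce^{-2u(a)}(1+|a|^2)^{1/2}.
$$
Since $u$ is locally bounded above, $g$ is locally square integrable in $\C^n$. It therefore extends across the removed hyperplane, and \eqref{low} follows.
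\end{proof}

\subsection*{2.2. Choice of the entire function}

From now on in this section, the constants may depend on $u$ and $f$.

\begin{lemma}\label{l2}
There is an entire function $f$ such that for all $z\in\C^n$ and $t>0$
\begin{equation}\label{fv}
A\bigl(z,t,\bigl|\log|f|-v\bigr|\bigr)\le2n\log\frac{3+|z|+t}t+2\log\log(3+|z|+t)+C .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{l1}, $H\ne\{0\}$, and $v$ is locally bounded above and finite almost everywhere. For an orthonormal basis $(g_k)$ of $H$ we have $e^{2v}=\sum|g_k|^2$. Let $\xi_k$ be independent standard complex Gaussian variables, and put $f=\sum\xi_kg_k$. Almost surely this series converges in $L^2$ on every ball, so $f$ is entire.

If $v(z)>-\infty$, then $\xi=f(z)e^{-v(z)}$ is a standard complex Gaussian variable. So the expectation of $\exp|\log|f(z)|-v(z)|=\max(|\xi|,1/|\xi|)$ is a finite absolute constant. By Fubini's theorem, almost surely
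$$
\int_{\C^n}\frac{\exp\bigl|\log|f|-v\bigr|}{(3+|z|)^{2n}\log^2(3+|z|)}\,dm<\infty .
$$
Fix such an $f$. The mean of $\exp|\log|f|-v|$ over $D_z(t)$ is then at most
$Ct^{-2n}(3+|z|+t)^{2n}\log^2(3+|z|+t)$, and Jensen's inequality gives \eqref{fv}.
\end{proof}

\subsection*{2.3. The integral estimate}

Let $R\ge1$ and $0<t\le R$. By Lemma \ref{l1}, almost everywhere in $D_0(R)$,
$$
|v(z)-u(z)|\le\tfrac12\log R+n\log(R/t)+S(z,t,u)-u(z)+C .
$$
By \eqref{jensen} and Fubini's theorem,
$$
\int_{|z|<R}\bigl(S(z,t,u)-u(z)\bigr)dm\le Ct^2\mu_u(\overline{D_0(2R)})\le Ct^2R^{2n-2}\nu(2R,u).
$$
The choice $t=R\max(1,\nu(2R,u))^{-1/2}$ yields
$$
A(0,R,|v-u|)\le\tfrac12\log R+\tfrac n2\log^+\nu(2R,u)+C .
$$
Adding \eqref{fv} with $z=0$ and $t=R$, we obtain Theorem \ref{t1}.

\subsection*{2.4. The exceptional set}

Let $|z|\ge2$ and $0<t\le1$. Average \eqref{up} and \eqref{low} over $D_z(t)$. The iterated mean of $u$ that appears is a radial mean over $D_z(2t)$, so it does not exceed $S(z,2t,u)$. The right-hand side of \eqref{fv} is at most $C\log(|z|/t)$. The mean value inequalities for $\log|f|$ and $u$ now give
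\begin{equation}\label{sym}
\begin{split}
\log|f(z)|&\le S(z,2t,u)+C\log(|z|/t),\\
u(z)&\le S(z,2t,\log|f|)+C\log(|z|/t).
\end{split}
\end{equation}

Put $\mu=\mu_u+\mu_{\log|f|}$ and $N_k=k+\max(B(2k,u),0)$ for integers $k\ge8$. Let $h$ be either $u$ or $\log|f|$. The first inequality in \eqref{sym} with $t=1$ shows that $B(3k/2,h)\le CN_k$. Also,
$$
\nu(k+2,h)\log\frac{3k/2}{k+2}\le B(3k/2,h)-S(0,1,h).
$$
Therefore $\mu(\overline{D_0(k+2)})\le Ck^{2n-2}N_k$.

Write $\beta=2n-2+\varepsilon$ and $\Lambda_k=k^{2n-1+\alpha}N_k$. Call a point $z$ of the shell $k\le|z|<k+1$ exceptional if $\mu(\overline{D_z(s)})>\Lambda_ks^\beta$ for some $s\in(0,1]$. By the Vitali covering lemma, there are disjoint balls $\overline{D_{z_j}(s_j)}$ of this kind such that the balls $D_{z_j}(t_j)$, $t_j=6s_j$, cover the exceptional points of the shell. Then
$$
\sum_jt_j^\beta\le6^\beta\Lambda_k^{-1}\mu(\overline{D_0(k+2)})\le Ck^{-1-\alpha}.
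$$
Summation over the shells gives \eqref{exc}.

If $z$ is a non-exceptional point of the shell, take $2t=\Lambda_k^{-1/\varepsilon}$. By \eqref{jensen}, for both choices of $h$,
$$
S(z,2t,h)-h(z)\le\Lambda_k\int_0^{2t}s^{\varepsilon-1}ds=1/\varepsilon .
$$
Hence \eqref{sym} gives $|u(z)-\log|f(z)||\le C\log\Lambda_k$, which implies \eqref{e2}. Theorem \ref{t2} is proved.

\section{Proof of Theorem \ref{t3}}

In Subsections 3.1 and 3.2 we work in $\C^2$, and all constants are absolute. Let $Q=[-1,1]^4\subset\C^2$.

\subsection*{3.1. A family of long annuli}

For $L\ge1$ put $\delta=e^{-L}/16$ and
$$
T=\{z\in\C^2:\ e^{-L}/4<|z_1|<1/4,\ |z_1z_2|<\delta\}.
$$
On $T$ we have $|z_2|<1/4$, so $|z|^2<1/8$. In the coordinates $z_1=e^{x+i\theta}$, $z_2=w/z_1$, Lebesgue measure takes the form
\begin{equation}\label{vol}
dm(z)=dx\,d\theta\,dm(w).
\end{equation}
In particular, $m(T)=2\pi^2L\delta^2$.

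\begin{lemma}\label{l3}
Let $\tau$ be a real number with $\operatorname{dist}(\tau,\Z)\ge1/3$. For every holomorphic function $f$ in $T$,
$$
\int_T\bigl|\tau\log|z_1|-\log|f|\bigr|\,dm\ge\frac L{48}\,m(T).
$$
\end{lemma}

\begin{proof}
Fix $w$ with $|w|<\delta$. By \eqref{vol}, it suffices to show that the integral in $x$ and $\theta$ is at least $2\pi L^2/48$. We may assume that $F(z_1)=f(z_1,w/z_1)$ is not identically zero. The function
$$
y(x)=\frac1{2\pi}\int_0^{2\pi}\log|F(e^{x+i\theta})|\,d\theta-\tau x
$$
is convex and piecewise linear on an interval of length $L$. By the argument principle its slopes lie in $\Z-\tau$, so $|y'|\ge1/3$. There are at most two intervals of monotonicity, and in each of them the set $\{|y|<L/24\}$ has length at most $L/4$. Hence $\int|y|\,dx\ge L^2/48$, as required.
\end{proof}

\subsection*{3.2. Filling a cube}

The measure of $T$ is exponentially small in $L$. The main step is to construct one psh function to which Lemma \ref{l3} applies on a fixed fraction of $Q$.

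\begin{lemma}\label{l4}
There are $c>0$ and $k_0$ such that for each integer $k\ge k_0$ there exists a continuous function $G_k$ in $\C^2$ with the following properties:
\begin{itemize}
\item[1)] $0\le G_k\le2$, and $G_k$ has compact support in the interior of $Q$;
\item[2)] $|z|^2+G_k$ is psh;
\item[3)] for every function $f$ holomorphic in the interior of $Q$,
\begin{equation}\label{loc}
\frac1{m(Q)}\int_Q\Bigl|\frac{2^k}3\bigl(|z|^2+G_k\bigr)-\log|f|\Bigr|\,dm\ge c\log k .
\end{equation}
\end{itemize}
\end{lemma}

A pluriharmonic function in an open cube has the form $\log|e^F|$ with $F$ holomorphic. So lower bounds such as \eqref{loc} are unaffected by adding a pluriharmonic function to the function being approximated. We use this repeatedly.

\begin{proof}
{\it Step 1: one copy of $T$.} Let $M$ be the power of $2$ with $8(L+3)\le M<16(L+3)$. Consider the psh functions
$$
p_1=M|z|^2,\qquad p_2=\frac M2+\log|z_1|,\qquad p_3=p_2+|z|^2-1+\log\frac{|z_1z_2|}\delta .
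$$
Define $g=0$ outside the unit ball, and
$$
|z|^2+g=M^{-1}\max(p_1,p_2,p_3),\qquad|z|<1 .
$$
Since $\log(1/\delta)<L+3\le M/8$, we have $p_2,p_3\le5M/8$ in the ball. Thus $g=0$ for $|z|^2\ge5/8$. It follows that $g$ is continuous, $0\le g\le1$, and $|z|^2+g$ is psh in $\C^2$.

Let $O_i$ be the part of the unit ball where $p_i$ is strictly greater than the other two functions, and add the complement of the ball to $O_1$. These sets are open and disjoint. In $O_1$ the function $|z|^2+g$ equals $|z|^2$. In $O_3$ it equals $|z|^2/M$ plus a pluriharmonic function. On $T$ we have $p_1<M/8$, $p_2>3M/8$ and $p_3<p_2$. Hence $T\subset O_2$ and
\begin{equation}\label{onT}
|z|^2+g=\tfrac12+M^{-1}\log|z_1|,\qquad z\in T .
\end{equation}
On the other hand, $O_2\subset\{e^{-M/2}<|z_1|<1,\ |z_1z_2|<e\delta\}$. By \eqref{vol},
\begin{equation}\label{O2}
m(O_2)\le\pi^2e^2M\delta^2\le C\,m(T).
\end{equation}

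{\it Step 2: the remaining volume.} Let $K$ be the power of $2$ with $\delta^{-2}\le K<2\delta^{-2}$. Divide $Q$ into $K^4$ equal closed cubes, each of diameter $4/K$. Call such a cube $P$ regular if $P\subset O_1$ or $P\subset O_3$, and put $b_P=1$ or $b_P=1/M$ respectively. Any other cube either lies in $O_2$ or meets the set $W=\C^2\setminus(O_1\cup O_2\cup O_3)$.

At a point of $W$, two of the functions $p_i$ are finite and equal. In the variables $s_1=|z_1|$, $s_2=|z_2|$, each of the three possible equations has the form $F_1(s_1)+F_2(s_2)=\mathrm{const}$, where $F_i(s)=as^2+b_i\log s$ and $a\ne0$. Each $F_i$ has at most two intervals of strict monotonicity. Therefore the image of $W$ in the square $0\le s_1,s_2\le1$ lies on at most $12$ monotone curves. Each curve has length at most $2$, so the $4/K$-neighborhood of this image has area at most $C/K$. The map $z\mapsto(s_1,s_2)$ does not increase distances and transforms $m$ into $4\pi^2s_1s_2\,ds_1ds_2$. Hence the cubes meeting $W$ have total measure at most $C/K\le C\delta^2\le C\,m(T)$.

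Let $p=m(T)/m(Q)$, and let $q$ be the fraction of the cubes that are regular. Regular cubes do not meet $T$. Together with \eqref{O2}, this gives
\begin{equation}\label{pq}
p\le1-q\le C_1p .
\end{equation}

{\it Step 3: iteration.} Let $a_P$ be the center of $P$. Put $g_0=0$ and
$$
g_{j+1}(z)=g(z)+\sum_{P\ \mathrm{regular}}b_PK^{-2}g_j\bigl(K(z-a_P)\bigr).
$$
By induction, $g_j$ is continuous, $0\le g_j\le2$, and $g_j$ has compact support in the interior of $Q$. In a regular cube $P$, with $\zeta=K(z-a_P)$, we have
\begin{equation}\label{self}
|z|^2+g_{j+1}(z)=b_PK^{-2}\bigl(|\zeta|^2+g_j(\zeta)\bigr)+\text{a pluriharmonic function}.
\end{equation}
Near every point that is not interior to a regular cube, $g_{j+1}=g$. So $|z|^2+g_j$ is psh for all $j$, again by induction.

Denote by $e_j$ the infimum of
$$
\frac1{m(Q)}\int_Q\Bigl|\frac{2^k}3\bigl(|z|^2+g_j\bigr)-\log|f|\Bigr|\,dm
$$
over all $f$ holomorphic in the interior of $Q$ and all integers $k$ with $2^k\ge(MK^2)^j$. We claim that
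\begin{equation}\label{rec}
e_{j+1}\ge pL/48+qe_j .
\end{equation}
Indeed, let $2^k\ge(MK^2)^{j+1}$. On $T$ we have $g_{j+1}=g$. By \eqref{onT}, the function being approximated there is a constant plus $\tau\log|z_1|$, where $\tau=2^k/(3M)$. Since $2^k/M$ is an integer not divisible by $3$, Lemma \ref{l3} applies and gives the first term in \eqref{rec}. For a regular cube $P$, the number $2^kb_PK^{-2}$ is a power of $2$ and is at least $(MK^2)^j$. By \eqref{self}, the mean error over $P$ is at least $e_j$. This gives the second term.

Take $J=\lceil1/p\rceil$. Then $q^J\le1/e$, and \eqref{pq} and \eqref{rec} yield
$$
e_J\ge\frac L{48}\cdot\frac{p\,(1-q^J)}{1-q}\ge\frac L{96\,C_1}.
$$
Moreover, $J\le Ce^{2L}/L$ and $\log_2(MK^2)\le CL$, so $J\log_2(MK^2)\le Ce^{2L}$. Given a large integer $k$, choose $L=\frac13\log k$. Then $Ce^{2L}=Ck^{2/3}\le k$, so $2^k\ge(MK^2)^J$. The function $G_k=g_J$ has all the required properties.
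\end{proof}

\subsection*{3.3. Construction of the function $u$}

Define a radial subharmonic function in $\C$ by
$$
h(\zeta)=\begin{cases}0,&|\zeta|\le1,\\ |\zeta|^2-1-2\log|\zeta|,&1\le|\zeta|\le2,\\ 3-2\log2+6\log(|\zeta|/2),&|\zeta|\ge2 .\end{cases}
$$
Its Riesz measure has mass $6$ and is carried by the annulus $1\le|\zeta|\le2$. Also $h(\zeta)\le6\log^+|\zeta|$.

Let $k_j=\lfloor\log_2\gamma(2^j)\rfloor$ and $\lambda_j=2^{k_j}/3$. Choose $j_0\ge1$ with $k_{j_0}\ge\max(k_0,1)$. Write $z=(z',z'')$ with $z'=(z_1,z_2)$, and put
$$
\zeta_j(z')=8\bigl(2^{-j}z'-(\tfrac32,\tfrac32)\bigr),\qquad \Pi_j=\{z':\zeta_j(z')\in Q\}.
$$
On the cube $\Pi_j$ both $|z_1|$ and $|z_2|$ lie strictly between $2^j$ and $2^{j+1}$. In particular, these cubes are disjoint. Define
$$
u_0(z)=64\sum_{j\ge j_0}\lambda_j\sum_{i=1}^nh(2^{-j}z_i),\qquad
u(z)=u_0(z)+\sum_{j\ge j_0}\lambda_jG_{k_j}(\zeta_j(z')).
$$
Both sums are locally finite, and $u_0$ is psh. For $z'\in\Pi_j$,
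\begin{equation}\label{onPi}
u(z)=\lambda_j\bigl(|\zeta_j|^2+G_{k_j}(\zeta_j)\bigr)+H_j(z')+u_0(0,z''),
\end{equation}
where $H_j$ is pluriharmonic. Hence $u$ is continuous and psh.

For $|z|=r$ only the terms with $2^j\le r$ contribute, and each of them is $O(\gamma(r)\log r)$. This proves property 1).

To check 2), consider the line $z=w\theta$, where $|\theta|=1$ and $w\in\C$. Choose $r\in(R,2R]$ so that $r|\theta_1|$ is an integer power of $2$; if $\theta_1=0$, take $r=2R$. Then $u=u_0$ near the circles $|w|=r$ and $|w|=4r$. So the restrictions of $u$ and $u_0$ have the same Riesz mass in the annulus $r\le|w|\le4r$. Take $i$ with $|\theta_i|\ge n^{-1/2}$. If $R>2^{j_0}\sqrt n$, this annulus contains the set $2^j\le|w\theta_i|\le2^{j+1}$ for some $j\ge j_0$. Its mass is therefore at least $384\lambda_j>1$.

Finally, let $f$ be entire and $2^{j+2}\le R<2^{j+3}$, where $j\ge j_0$. The set $\Pi_j\times\{|z''|<2^j\}$ lies in $D_0(R)$ and has measure at least $c(n)R^{2n}$. By \eqref{onPi}, Lemma \ref{l4} applies for each fixed $z''$. Thus, for large $j$,
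$$
I(R,u,f)\ge c\log k_j\ge c\log\log\gamma(R/8).
$$
Theorem \ref{t3} is proved.

\begin{remark}
No lower bound for the Levi form removes the obstruction. Given any continuous psh function $u_*$, one can require in Corollary \ref{c2}a) that $u-u_*$ be psh. For each $j$, divide $Q$ into $16^i$ equal cubes, with $i=i(j)$ so large that $u_*(\cdot,z'')$ oscillates by at most $1$ on each corresponding part of $\Pi_j$ whenever $|z''|\le2^j$. Replace $G_{k_j}(\zeta)$ by $\sum_a4^{-i}G_{k_j}(2^i(\zeta-a))$, where $a$ runs over the centers of these cubes. Replace $\lambda_j$ by $4^i\lambda_j$, and add $u_*$ to the resulting function $u$. By Lemma \ref{l4}, the mean error on each small cube is at least $c\log k_j-1$.
\end{remark}

\section{Proof of Theorem \ref{t4}}

Each function $d_k$ is Lipschitz on $\mathcal P$. Hence the sets
$$
\mathcal U_j=\{\vfi\in\mathcal P:\ k\,d_k(\vfi)>c\log\log k\ \text{ for some }k\ge j\},\qquad j\ge3,
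$$
are open. By Baire's theorem, it suffices to show that they are dense for a suitable $c=c(n)$. Richberg's approximation theorem \cite{Ri} (see also \cite{De}), applied to $(1-\varepsilon)\vfi$, shows that the smooth functions $\vfi$ with $\phi+\vfi$ strictly psh are dense in $\mathcal P$. Fix such a function and a number $\varepsilon>0$.

Near each point of $X$ we can choose a frame and coordinates in which $\phi+\vfi=|z|^2+O(|z|^3)$. The coordinates may be obtained from a fixed finite atlas by affine maps of uniformly bounded distortion. By the Vitali covering theorem, there are finitely many disjoint closed balls $|z|\le r$ in such coordinates, of total volume at least $1/2$, with the following properties. Each radius satisfies $r^2<\varepsilon$; on each ball $|\phi+\vfi-|z|^2|\le r^2/100$; and on each ball the density $dV/dm$ varies by a factor of at most $2$.

Consider one of these balls, and let $\sigma=r/(10n)$. For each large $k$ choose $a\in[1/4,1/2)$ so that $ka\sigma^2=2^l/3$ with $l$ an integer. Then $l=\log_2k+O(1)$. The function
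$$
U(z)=r^2/4+a\bigl(|z|^2+\sigma^2G_l(z'/\sigma)\bigr)
$$
is psh by Lemma \ref{l4}. For $|z|=r$ we have $U\le3r^2/4+\sigma^2<\phi+\vfi$. For $|z|\le r/2$ we have $U\ge|z|^2+r^2/16>\phi+\vfi$.

Replace $\phi+\vfi$ by $\max(\phi+\vfi,U)$ in each ball. This defines $\tilde\vfi\in\mathcal P$ with $|\tilde\vfi-\vfi|<\varepsilon$. The cube $[-\sigma,\sigma]^{2n}$ lies in $\{|z|\le r/2\}$, and on this cube
$$
k(\phi+\tilde\vfi)=\frac{2^l}3\bigl(|z'/\sigma|^2+G_l(z'/\sigma)\bigr)+\text{a function of }z'' .
$$
A section $s$ of $\mathcal L^k$ is represented there by a holomorphic function $f$, and $k\tilde\vfi-\log|s|=k(\phi+\tilde\vfi)-\log|f|$. By Lemma \ref{l4} and Fubini's theorem, the mean of $|k\tilde\vfi-\log|s||$ over the cube is at least $c\log l$. The total volume of these cubes is bounded below by a positive constant depending only on $n$. Hence $k\,d_k(\tilde\vfi)>c(n)\log\log k$ when $k$ is large enough. Taking also $k\ge j$, we get $\tilde\vfi\in\mathcal U_j$. Theorem \ref{t4} is proved.

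\end{document}
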